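# Exact Quenching of the Tunnel Splitting in Antiferromagnetic Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunnel splitting of a biaxial two-sublattice antiferromagnetic particle in a hard-axis field is derived from the quantum spin Hamiltonian, without the sigma-model or instanton approximation. For strong exchange, dominant hard-axis anisotropy and a small excess spin, we prove that the splitting vanishes exactly once in every period, almost up to the saturation field. The quenching fields are located to a small fraction of a period, uniformly in the size of the spins and the height of the barrier. For sufficiently weak in-plane anisotropy their total number is exactly $2(S_1+S_2)$. The exponent and prefactor of the splitting are obtained for large spins.

A small magnet can tunnel between its easy directions [1], and the geometric phases of different tunneling paths can make their contributions cancel [2]. Garg [3] showed that in a biaxial ferromagnetic (FM) particle the cancellation recurs periodically as a field along the hard axis is increased. The effect was later seen in Fe$_8$ [4]. For a single spin with quadratic anisotropy it is now understood exactly. Keçecioğlu and Garg [5] proved that the semiclassical quenching fields are exact, and Ghassemi Tabrizi [6] recently identified the underlying symmetry and showed that the degeneracies are linear. Both proofs use a basis in which the Hamiltonian is tridiagonal. The effect is delicate: a small quartic anisotropy already moves some degeneracies off the hard axis [7].

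For antiferromagnetic (AFM) particles the oscillation was predicted by Golyshev and Popkov [8] and by Lü et al. [9]. Nie et al. [10] obtained it from a two-sublattice Hamiltonian with an excess spin, and expressed the period through the moment of inertia of the Néel vector. Chiolero and Loss [11] found that fluctuations shift the pattern by half a period at high field. Hu et al. [12] calculated this shift perturbatively for compensated biaxial particles, and Ivanov and Kireev [13] treated other field directions. Oscillations have been observed in a molecular wheel [14]. These theories rest on instanton calculations for an effective rotor, checked in some cases by diagonalization. We know of no proof that the spin Hamiltonian has the predicted zeros in the tunneling regime. In this letter we give one. We also find that the rotor formulas misplace the zeros at high field by a number of periods proportional to the spin. The main step is to show that two degenerate ground states have a Wronskian without zeros, whose winding number fixes the field. The results are Eqs. (22) and (26).

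We take the Hamiltonian of Ref. [10],

$$
H=\sum_{a=1,2}\left[k_\perp (S_a^z)^2+k_\parallel (S_a^y)^2-\gamma hS_a^z\right]+J\,\mathbf S_1\cdot\mathbf S_2 , \tag{1}
$$

in units $\hbar=\gamma=J=1$. Write $c=k_\perp$, $b=k_\parallel$, $N=S_1+S_2$, $s=S_1-S_2$ and $\Omega_0=N\sqrt c$. For an arbitrary fixed $Q$ and a small $\delta$ we assume

$$
c\le\delta,\qquad 0\le b\le\delta c,\qquad \Omega_0\ge1/\delta,\qquad s^2\le Q\,\Omega_0 . \tag{2}
$$

The third condition confines the Néel vector near the easy plane. The fourth admits an excess spin of order $\sqrt N$. The barrier height is unrestricted. Below, $o(1)$ tends to zero as $\delta\to0$, uniformly in everything except $Q$, and the constants in $O$ and $\lesssim$ depend only on $Q$. We define

$$
\begin{gathered}
\alpha=1+c,\qquad h_s=\alpha N,\qquad h_0=\sqrt{\alpha(\alpha-b)},\qquad \Omega(h)=\sqrt{\Omega_0^2+h^2},\\
e(h)=\Omega+\frac{s^2\Omega_0^2}{\Omega^2},\qquad
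\Lambda(h)=\frac h{h_0}-\frac12\frac{de}{dh}=\frac h{h_0}-\frac h{2\Omega}+\frac{s^2\Omega_0^2h}{\Omega^4}.
\end{gathered}\tag{3}
$$

Note that $\Lambda'=1+o(1)$. By symmetry it suffices to consider $h\ge0$.

Let $\mathbf L=\mathbf S_1+\mathbf S_2$, $\mathbf K=\mathbf S_1-\mathbf S_2$ and $M=L_z$. Up to a constant, $2H$ equals

$$
\mathcal H=\mathbf L^2-2hM+(c-b)(M^2+K_z^2)-b(L_x^2+K_x^2). \tag{4}
$$

The parity of $N-M$ is conserved. Let $E_\pm$ be the lowest eigenvalues of $\mathcal H$ in the two parity sectors. The tunnel splitting is $\Delta\varepsilon=|E_+-E_-|/2$. After rotating the second spin by $\pi$ about $z$, all off-diagonal elements in the basis $|m_1,m_2\rangle$ are nonpositive. For $b>0$ the Perron–Frobenius theorem then gives each sector a unique ground state, with amplitudes $\psi_{m_1m_2}\ge0$.

A single spin can be represented by differential operators on a circle [15]. For two spins we use the sphere of the Néel vector, with azimuth $\phi$, height $\zeta$, $r^2=1-\zeta^2$ and measure $d\phi\,d\zeta$. With $M=m_1+m_2$ and $K=m_1-m_2$, assign to a state the function

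$$
u=\sum\psi_{m_1m_2}\left[\binom{2S_1}{S_1+m_1}\binom{2S_2}{S_2+m_2}\right]^{1/2}e^{iM\tilde\phi}(1+\zeta)^{\frac{N+K}2}(1-\zeta)^{\frac{N-K}2}, \tag{5}
$$

where $\tilde\phi=\phi-i\eta$ and $\eta$ is a real parameter. For $\eta=0$ this is the overlap with a pair of antiparallel coherent states. It is therefore a finite sum of monopole harmonics of charge $s$ [16], and is smooth as a section on the sphere. On the binomially weighted functions $e^{im\phi_a}$ one has $S_a^\pm=e^{\pm i\phi_a}(S_a\pm i\partial_{\phi_a})$. Substituting $\phi_{1,2}=\tilde\phi\mp i\,\mathrm{artanh}\,\zeta$ gives the exact formulas

$$
\begin{aligned}
M&=-i\partial_\phi,\qquad K_z=r^2\partial_\zeta+N\zeta,\qquad \mathbf L^2=M^2-\partial_\zeta r^2\partial_\zeta+(s-\zeta M)^2/r^2,\\
K_x&=r\cos\tilde\phi\,(N-\zeta\partial_\zeta)-ir^{-1}\sin\tilde\phi\,(M-s\zeta),\\
L_x&=r^{-1}\cos\tilde\phi\,(s-\zeta M)-ir\sin\tilde\phi\,\partial_\zeta .
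\end{aligned}\tag{6}
$$

Put $\tau=(b/\delta)^{1/3}$. We treat two ranges of field.

- **Range I:** $h<h_s$ and $1-h^2/h_s^2\ge\tau/2$. Here we choose $\tanh\eta=h/h_s$ and $\omega=N\sqrt{\alpha b}/\cosh\eta$.
- **Range II:** $b\le\delta N^{-3/4}$ and $-N^{3/4}\le h-h_s\le c|s|+bN$. Here we choose $\cosh^2\eta=N^{1/4}$ and $\omega=0$.

With $\tilde b=b\cosh^2\eta$ and $\kappa(\phi)=(\omega^2\sin^2\phi+\Omega)^{1/2}$, we have in both ranges

$$
\Omega\lesssim N,\qquad \kappa=o(\Omega),\qquad \tilde bN^2=o(\Omega^2),\qquad \frac{\tilde bN^2}{\Omega}|\sin\phi|=o(\kappa). \tag{7}
$$

In range I this follows from $bN^2\cosh^6\eta\lesssim\delta\Omega^2$, which is checked separately for $h\le h_s/2$ and $h\ge h_s/2$. In range II it follows from $\tilde b\le\delta N^{-1/2}$.

When $b\le\delta N^{-3/4}$ the two ranges contain every crossing with $h\ge0$. To see this, use $\mathbf L^2\ge M(M+1)$ and $|K-s|\le N-M$. For $b=0$ and $h>h_s+c|s|$ they place all other levels at least $2(h-h_s-c|s|)$ above the polarized state. Apart from a constant, $b$ adds the nonnegative operator $2b\sum_a(S_a^y)^2$, whose mean in the polarized state is $bN$.

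We first estimate the energies. At $b=0$ the lowest level with given $M$ is $\alpha M^2-2hM+e_M$. Its function (5) is positive in $\zeta$, so $e_M$ is the lowest eigenvalue of the $\zeta$-dependent part of $\mathcal H$. A gauge factor with logarithmic derivative $c(N+1)\zeta/(1-cr^2)$ brings this part to the form

$$
-\partial_\zeta r^2(1-cr^2)\partial_\zeta+(s-M\zeta)^2/r^2+\Omega_0^2\zeta^2(1+O(c))+O(cN), \tag{8}
$$

where the last two terms do not depend on $M$. On the scale $\zeta\sim\Omega(M)^{-1/2}$ this is a displaced oscillator. Hence $e_M=e(M)+o(\Omega(M))$, with a gap of order $\Omega(M)$.

The ground state of (8) has weight $O(1/\Omega_0)$ in $|\zeta|>1/4$, so a Dirichlet condition at $|\zeta|=1/2$ changes $e_M$ by $o(1)$. The Dirichlet eigenvalue is smooth in real $M$. The first two $M$-derivatives of (8) are $2\zeta(M\zeta-s)/r^2$ and $2\zeta^2/r^2$, so the second-order perturbation formula bounds its second derivative by $O(1/\Omega_0)$. The levels are thus strictly convex in $M$. At $b=0$ there are exactly $2N$ ground-state crossings on the whole field axis, between $M=n-1$ and $M=n$ for $-N<n\le N$.

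For general $b$ we claim

$$
E_\pm=E_*+o(\Omega),\qquad E_*=-h^2/\alpha-bN^2+e(h). \tag{9}
$$

The lower bound follows from the case $b=0$, since $(S_a^y)^2\ge0$ and $2b\sum_aS_a(S_a+1)=bN^2+o(\Omega)$.

For the upper bound put $M_0=\min(h/\alpha,N-N^{1/3})$, $\ell=N-M_0$ and $R^2=N^2-M_0^2$. Let $\psi$ be a product of two factors. The first is a smooth bump in $M$, centered at $M_0$, of width $D=\min(\ell,\sqrt bN+\sqrt\Omega)^{1/2}$. The second is the Gaussian ground state of

$$
-R^2\partial_K^2+(sN-M_0K)^2/R^2+cK^2,
$$

whose eigenvalue is $e(h)+o(\Omega)$. Its width is about $R/\sqrt\Omega\gg1$ and its center is $s+O(|s|\ell/\Omega)$. Both this width and the offset from $s$ are $o(\ell)$. Cut the Gaussian off at a slowly growing number of widths, keep one parity of $M$, and normalize.

On the support of $\psi$ the matrix elements $\sigma_{1,2}=\frac12[(N+1\pm s)^2-(M\pm K)^2]^{1/2}$ of $S_{1,2}^+$ equal $R(\frac12+o(1))$, and $\sigma_1^2-\sigma_2^2=s(N+1)-MK$. The amplitudes of $L_+\psi$ are therefore

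$$
\sigma_1\psi(M,K-1)-\sigma_2\psi(M,K+1)=\frac{sN-M_0K}{R}\psi-R\,\partial_K\psi+o(\sqrt\Omega), \tag{10}
$$

with the error measured in norm. Both widths are large, so sums may be replaced by integrals. In $\mathbf L^2=M^2+M+L_-L_+$, the term $M$ cancels the cross term in the square of (10) up to $o(\Omega)$. The mean of $(M-h/\alpha)^2$ is $o(\Omega)$. Finally $\|S_a^y\psi\|\lesssim R/D+\sqrt\Omega+N/R$, so $b\|S_a^y\psi\|^2=o(\Omega)$. This proves (9).

We now separate the motion along the equator. Define the $\pi$-periodic functions

$$
a=\alpha-b\cos^2\tilde\phi,\qquad m=\frac ha-\frac{iN}2\frac{a'}a,\qquad V=\frac{b\,(h_s\sin\tilde\phi+ih\cos\tilde\phi)^2}{\alpha a}. \tag{11}
$$

For a number $\mu$, completing the square gives

$$
(\alpha-b)\mu^2-2h\mu-b(N\cos\tilde\phi-i\mu\sin\tilde\phi)^2=a(\mu-m)^2+V-h^2/\alpha-bN^2 .
$$

In range I, $V=\omega^2\sin^2\phi/a$. In range II, $V=o(\Omega)$. Also $a=1+o(1)$ and $m=h/\alpha+O(\tilde bN)$. Shifting the contour to $\eta=0$ shows that the mean of $m$ is exactly $h/h_0$. Choose $\nu\in N+\mathbb Z$ nearest to $h/h_0$, and put

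$$
\vartheta=\nu-h/h_0,\qquad G=i\int_0^\phi(m+\vartheta)\,d\phi,\qquad v=e^{-G}u .
$$

Then $v$ is $\pi$-periodic in one parity sector and $\pi$-antiperiodic in the other.

With $p=-i\partial_\phi$, the factor $e^G$ replaces $M$ by $m+\vartheta+p$. Expand (4) and (6) in $\zeta$, assigning the sizes $\zeta\sim\Omega^{-1/2}$, $\partial_\zeta\sim\Omega^{1/2}$ and $p\sim\kappa$. This gives

$$
e^{-G}\mathcal He^G=-\partial_\phi a\partial_\phi+V+\mathrm{const}+T+2(\vartheta+h\zeta^2-s\zeta)p+\mathcal R . \tag{12}
$$

Here $T$ collects the terms without $p$ that are quadratic in $\zeta$, $\partial_\zeta$ and $s$, with coefficients taken at $\phi=0$. These coefficients are real. In the variable $\xi=\sqrt\Omega\,\zeta$, the coefficients of $T/\Omega$ differ by $o(1)$ from those of $T_*/\Omega$, where

$$
T_*=-\partial_\zeta^2+(s-h\zeta)^2+\Omega_0^2\zeta^2 .
$$

The operator $T_*$ has lowest eigenvalue $e(h)$ and gap $2\Omega$. The remainder $\mathcal R$ has four kinds of terms:

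- the variation with $\phi$ of the coefficients of $T$ and of the commutator terms, of size $O((1+\tilde bN^2/\Omega)|\sin\phi|)$;
- terms linear in $p$ with factors of size $o(1)$, such as $\tilde b$, $\tilde bN\zeta^2$ and $(m-h)\zeta^2$;
- terms like $\zeta^2p^2$, of size $\kappa^2/\Omega$;
- terms of size $O(1)$, including all higher orders in $\zeta$.

By (7), each has size $o(\kappa)$.

The transpose of $T$ has a positive Gaussian eigenfunction $\chi$, close to the ground state of $T_*$. Let $\zeta_1\ge\delta^{1/4}$ tend to zero with $\delta$, as slowly as required below. We cut $\chi$ off smoothly within $|\zeta|<\zeta_1/2$, at the cost of an error exponentially small in $\sqrt\Omega$, and normalize it. Define

$$
f(\phi)=\int\chi v\,d\zeta,\qquad \beta=\nu-\Lambda(h).
$$

The Gaussian moments give $\int\chi^2(\vartheta+h\zeta^2-s\zeta)\,d\zeta=\beta+o(1)$. Let $E_0=E_*+o(\Omega)$ be the sum of the constant in (12) and the eigenvalue belonging to $\chi$.

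The reduction to one dimension is the following statement. We need it for pairs of functions.

*Let $\mathbf E=E_*+o(\Omega)$ and $\mathbf B$, with $\|\mathbf B\|\le1$, be constant $2\times2$ matrices. Let a pair $u$ of smooth sections satisfy*

$$
[\mathcal H-\mathbf E-2\mathbf B(M-m(0))]u=0 . \tag{13}
$$

*Then $f$ and $f'$ have no common zero unless $u=0$, and at every $\phi$*

$$
-(af')'-2i(\beta-\mathbf B)f'+(V+E_0-\mathbf E)f=o(\kappa|f|+|f'|). \tag{14}
$$

The error is relative to the local size of $f$, so the statement remains informative deep under the barrier. We prove it with exponential weights in the manner of Agmon [17]. Related weighted reductions are used for magnetic Schrödinger operators [18].

We begin with a local estimate. Let

$$
X(\phi)^2=\kappa\int_{|\phi'-\phi|\le1/\kappa}\int_{|\zeta|\le\zeta_1}|v|^2\,d\zeta\,d\phi' .
$$

Near the equator the equation for $v$ is uniformly elliptic. On a disc of radius $1/\lambda$, with $\lambda=\kappa+\Omega|\zeta|$, its coefficients are bounded with all derivatives after rescaling to unit radius. The interior elliptic estimate gives $|\partial_\phi^nv|^2\lesssim\lambda^{2n+2}\int_{\rm disc}|v|^2$ for $n\le2$. Let $\chi_1$ be a $\xi$-derivative of $\chi$ multiplied by a function of polynomial growth in $\xi$. Since $\lambda\le\kappa(1+|\xi|)$, the Cauchy–Schwarz inequality yields

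$$
\int|\chi_1\,\partial_\phi^nv|\,d\zeta\lesssim\kappa^nX . \tag{15}
$$

Thus, after integration against $\chi$, each term of (12) is bounded by its assigned size times $X$. In particular,

$$
-(af')'+\frac{\omega^2\sin^2\phi}{a}f=Z,\qquad |Z|=o(\Omega)X . \tag{16}
$$

Fix $\phi_0$, and put $\kappa_0=\kappa(\phi_0)$, $I=\{|\phi-\phi_0|\le3/\kappa_0\}$ and $d=|f(\phi_0)|+|f'(\phi_0)|/\kappa_0$. For $|\phi-\phi_0|\le\pi$ let $\rho_0=\mathrm{sgn}(\phi-\phi_0)\int_{\phi_0}^\phi\kappa/a$. This is continuous on the circle because $\kappa/a$ has period $\pi$. Let $\rho$ equal $\rho_0$ outside $I$ and interpolate linearly on $I$. Since $|\kappa'|\le\omega=o(\Omega)$, we have $\rho'=o(\kappa_0)$ on $I$.

To dispose of the poles, put $y=e^{-w}u$ with $w=\theta(\zeta)(G-i\nu\phi+\rho)$. Here $\theta$ is a fixed cutoff, equal to $1$ for $|\zeta|\le1/2$ and to $0$ near the poles. The function $w$ is single valued and $\nabla w=o(\Omega)$. Let $\Pi$ be the monopole covariant gradient with the additional vector potential $hr^2d\phi$, so that

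$$
\mathbf L^2-2hM+h^2=\Pi^\dagger\Pi+(s-h\zeta)^2 .
$$

The operators $K_x$ and $L_x$ are bounded pointwise by $O(\cosh\eta)(|\Pi y|+N|y|)$, and $K_z-N\zeta$ is a covariant derivative. By (2) and (7), the operator that annihilates $y$ therefore has the quadratic form of $\Pi^\dagger\Pi+\Omega^2\zeta^2$, with a pointwise error $o(1)(|\Pi y|^2+\Omega^2|y|^2)$. Choose $\zeta_1$ so that this $o(1)$ is also $o(\zeta_1^2)$. Testing the equation against $y$ times the square of a cutoff that vanishes for $|\zeta|\le\zeta_1/2$, we obtain

$$
\int_{|\zeta|\ge\zeta_1}\left(|\Pi y|^2+\Omega^2\zeta_1^2|y|^2\right)\lesssim\zeta_1^{-2}\|y\|^2 . \tag{17}
$$

Now let $z=j(\zeta)e^{-\rho}v$, where $j=1$ for $|\zeta|\le\zeta_1$ and $j=0$ for $|\zeta|\ge2\zeta_1$. By (17), $\|y\|\le2\|z\|$. Moreover $z$ satisfies the conjugated equation up to a commutator of norm $O(\zeta_1^{-3})\|z\|=o(\Omega)\|z\|$. On this narrow band the conjugated operator is close to

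$$
P=-(\partial_\phi+\rho')a(\partial_\phi+\rho')+\frac{\omega^2\sin^2\phi}a+T_*-e(h).
$$

Indeed, by (6), (7) and (11), every term of the difference, written in divergence form, is a product of two of the factors $\partial_\phi$, $\partial_\zeta$, $\Omega\zeta$, $\sqrt\Omega$ with a coefficient $o(1)$. This uses $|\zeta|\le2\zeta_1$, $s=O(\sqrt\Omega)$, and the fact that $\sqrt{\tilde b}N$, $cN$, $m-h$ and $\rho'$ are $o(\Omega)$. The difference is thus a form of size $o(1)$ in the norm

$$
\|z\|_*^2=\int\left(|\partial_\phi z|^2+|\partial_\zeta z|^2+(\Omega+\Omega^2\zeta^2+\kappa_0^2\mathbf 1_I)|z|^2\right).
$$

Outside $I$ the product $a\rho'=\pm\kappa$ is real, so the first-order terms of $P$ have purely imaginary expectation. There $\omega^2\sin^2\phi/a-a\rho'^2=-\Omega/a$. On $I$ the slope $\rho'$ is negligible and $\omega^2\sin^2\phi=\kappa_0^2-\Omega+o(\kappa_0^2)$. Consequently

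$$
\mathrm{Re}\langle z,Pz\rangle\ge\tfrac12\|\partial_\phi z\|^2+\tfrac12\kappa_0^2\|\mathbf 1_Iz\|^2+\langle z,(T_*-e)z\rangle-(1+o(1))\Omega\|z\|^2, \tag{18}
$$

and the same holds for any function on the band. Write $z=F\chi+g$ with $F=e^{-\rho}f$, so that $g$ is orthogonal to $\chi$ at every $\phi$. For $g$ the gap $2\Omega$ of $T_*$ exceeds the negative term in (18). Also $\langle g,PF\chi\rangle=o(\Omega)\|g\|\|F\|$. Testing the equation first against $z$ and then against $g$ gives

$$
\|z\|_*^2\lesssim\Omega\|F\|^2,\qquad \|g\|_*=o(1)\|z\|_* . \tag{19}
$$

It remains to bound $F$ by $d$. Put $k=(\omega^2\sin^2\phi+\Omega/4)^{1/2}$ and $U=e^{-\mathrm{Re}\rho_0}(k^2|f|^2+|af'|^2)^{1/2}$. Differentiate away from $\phi_0$ in either direction and use (16):

$$
U'\le-\left[(\kappa-k)\,\mathrm{Re}\frac1a-\frac{\Omega}{8k|a|}-\frac\omega k\right]U+e^{-\mathrm{Re}\rho_0}|Z| .
$$

Since $\kappa-k\ge\Omega/4k$, the bracket exceeds $\Omega/9k$. Multiply by $U/k$ and integrate. By Fubini's theorem $\|e^{-\rho}X\|\lesssim\|z\|$, so

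$$
\Omega\|F\|^2\lesssim\Omega\|U/k\|^2\lesssim\kappa_0d^2+o(\Omega)\|z\|^2 .
$$

Together with (19) this gives

$$
\|z\|_*^2\lesssim\kappa_0d^2,\qquad \|g\|_*^2=o(\kappa_0d^2). \tag{20}
$$

If $d=0$, then $z=0$ and hence $u=0$.

In general, (20) gives $X\lesssim d$ for $|\phi-\phi_0|\le1/\kappa_0$. By (15), $\mathcal R$ then contributes $o(\kappa_0d)$ at $\phi_0$, and so does $\mathbf B(m+\vartheta-m(0))$. Consider next $\int\chi_1(v-f\chi)\,d\zeta$ on the same interval. Its root mean square is $o(d)$ by (20), and its second derivative is $O(\kappa_0^2d)$ by (15). By interpolation its first derivative at $\phi_0$ is $o(\kappa_0d)$. We may therefore replace $v$ by $f\chi$ in the term of (12) that is linear in $p$. This proves (14).

We can now locate the quenching fields. Suppose $E_+=E_-=E$. By (9), the reduction applies with $\mathbf E=E$ and $\mathbf B=0$. The ground space thus has dimension two, with one state $u_1$, $u_2$ from each sector, and $W=f_1f_2'-f_1'f_2$ has no zeros. The combination $[f_1(\phi_0)u_2-f_2(\phi_0)u_1]/W(\phi_0)$ has $f=0$, $f'=1$ and $f''=W'/W$ at $\phi_0$. Hence (14) gives

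$$
W'/W=-2i\beta+o(1). \tag{21}
$$

But $W(\phi+\pi)=-W(\phi)$. Integrating (21) over a length $\pi$ shows that $\Lambda(h)$ lies within $o(1)$ of $N+\frac12+\mathbb Z$.

Every such crossing is transversal. Suppose instead that both levels had the same slope $dE/dh=-2\bar M$. From $\mathbf L^2\ge M^2$ and (9) we have $\bar M-m(0)=o(\Omega)$. Differentiate the eigenvalue equation in $h$, holding $\eta$, $G$ and $\chi$ fixed. The pairs $(u_j,\dot u_j)$ then solve (13) with

$$
\mathbf B(u,\dot u)=(0,u),\qquad \mathbf E=E+2\mathbf B(m(0)-\bar M).
$$

Repeat the preceding argument with $f_j+\mathbf B\dot f_j$ in place of $f_j$, using $\mathbf B^2=0$. Equation (21) holds with $\beta$ replaced by $\beta-\mathbf B$, and its $\mathbf B$-component is $(\dot W/W)'=2i+o(1)$. This is impossible, because $\dot W/W$ is periodic.

Finally we lower $b$ continuously to zero, as was done for one spin in Ref. [5]. Consider a window $|\Lambda(h)-n+\frac12|\le\epsilon$, with $n\in N+\mathbb Z$ and $\epsilon<1/4$. For small $\delta$ no crossing can reach its ends. By transversality and the implicit function theorem, the number of crossings inside stays constant, provided that the reduction applies to all of them. For $b\le\delta N^{-3/4}$ this is true of every window. For larger $b$ we have $\tau N\ge N^{3/4}$, so the windows with $|n-\frac12|\le(1-\tau)N$ stay in range I or its mirror image.

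At $b=0$, the crossing between $M=n-1$ and $M=n$ has $W\propto e^{i(2n-1-2\nu)\phi}$. By (21) it lies in the $n$th window. We have proved the following.

*For every $Q$ and $0<\epsilon<1/4$ there is $\delta>0$ such that (2) implies the following. For each $n\in N+\mathbb Z$ with $|n-\frac12|\le(1-\tau)N$, there is exactly one field $h_n$ with $\Delta\varepsilon(h_n)=0$ and*

$$
\left|\frac{h_n}{h_0}-\frac{h_n}{2\Omega(h_n)}+\frac{s^2\Omega_0^2h_n}{\Omega(h_n)^4}-n+\frac12\right|\le\epsilon . \tag{22}
$$

*The two levels cross linearly at $h_n$, and there are no other zeros between these fields. If also $b\le\delta N^{-3/4}$, this holds for all $-N<n\le N$, and the splitting has exactly $2(S_1+S_2)$ zeros on the whole field axis.*

The same reduction gives the size of the splitting. Fix $b>0$, $c$ and $\delta$, take $0\le h\le(1-\tau)h_s$, and let $N\to\infty$. Then $\Omega=O(\omega)$. In this part, $O$ may depend on the fixed couplings; the terms so denoted disappear in the limits below.

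Let $u_1$, $u_2$ be the two sector ground states, with energies $E_1$, $E_2$, labeled so that $f_1$ is $\pi$-periodic. Put $\hat f_j=e^{i\beta\phi}f_j$. Since $\psi$ and $\chi$ are real, $\hat f_j(-\phi)=\overline{\hat f_j(\phi)}$. For $0<\phi\le\pi/2$ we now write $k=\omega\sin\phi$, $q_\pm=k\hat f_j\pm a\hat f_j'$ and $\lambda_j=E_j-E_0=O(\omega)$. Equation (14) becomes

$$
q_\pm'=\pm\frac kaq_\pm+\frac{k'\mp\lambda_j}{2k}(q_++q_-)+o(1)\left(1+\frac{\sqrt\Omega}k\right)(|q_+|+|q_-|). \tag{23}
$$

At $\phi=\pi/2$ the symmetries give $q_+=(-1)^{j-1}e^{i\pi\beta}\bar q_-$. The ratio $t=q_+/q_-$ obeys $t'=2kt/a+O(\omega/k)(1+|t|)^2$. Integrating backwards from $\pi/2$, we find for $\phi\ge Y/\sqrt\omega$, with $Y$ large,

$$
|t|\le1,\qquad |t|=O\!\left(\omega/k^2+e^{-\int_\phi^{\pi/2}k}\right).
$$

Hence $\hat f_j$ has Gaussian decay beyond that point.

In the variable $x=\sqrt\omega\,\phi$, every normalized subsequential limit of $\hat f_j$ is therefore a decaying eigenfunction of $-a_0\partial_x^2+x^2/a_0$, where $a_0=a(0)$. It is thus a Hermite function. By (5), $e^Gf_j$ has nonnegative Fourier coefficients. On this scale $e^G$ is a plane wave times $e^{\gamma_0x^2}$, with $\gamma_0$ real and $o(1)$. The Fourier transform of a Hermite function times $e^{\gamma_0x^2}$ is a Gaussian times a rescaled Hermite polynomial of the same degree. It has a fixed sign only in degree zero. With $\hat f_j(0)=1$, the limit is therefore $e^{-x^2/2a_0}$. Testing (14) against this Gaussian gives $\lambda_j=\omega+O(\sqrt\omega)$.

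Integrate (23) for $q_-$ from $Y/\sqrt\omega$ to $\pi/2$, and let first $N$ and then $Y$ tend to infinity. For both states,

$$
q_-(\pi/2)=2\sqrt2\,\omega\,e^{-\int_0^{\pi/2}k/a}(1+o(1)).
$$

Put $A=2\,\mathrm{Re}\int_0^{\pi/2}k/a$. The Wronskian $\hat W=e^{2i\beta\phi}W$ satisfies $a\hat W=(q_{1-}q_{2+}-q_{1+}q_{2-})/2k$, so

$$
(a\hat W)(\pm\pi/2)=\mp8\omega\,e^{\pm i\pi\beta}e^{-A}(1+o(1)). \tag{24}
$$

We connect these two values by a version of Herring's formula [19]. Apply the reduction to the pair

$$
\kappa_0^{-1}(E_2-E_1)f_1(\phi_0)u_2,\qquad f_1(\phi_0)u_2-f_2(\phi_0)u_1 .
$$

It solves (13) with $\mathbf B=0$ and a triangular $\mathbf E$ whose diagonal entries are $E_2$, $E_1$ and whose lower entry is $\kappa_0$. With $d_j=|f_j|+|f_j'|/\kappa$, the second component of (14) gives

$$
(a\hat W)'=-(E_2-E_1)\hat f_1\hat f_2+o\!\left(|\hat W|+|E_2-E_1|d_1d_2\right). \tag{25}
$$

On $[-\pi/2,\pi/2]$ we have $\int\hat f_1\hat f_2=\sqrt{\pi/\omega}\,(1+o(1))$ and $\int d_1d_2\lesssim\omega^{-1/2}$. Gronwall's inequality gives $|\hat W|\lesssim\omega e^{-A}+|E_2-E_1|\omega^{-1/2}$. Integrating (25) and inserting (24) yields the second result.

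*Given $Q$ and $\epsilon$, choose $\delta$ small and fix $b>0$ and $c$ as in (2). Then, for all sufficiently large $N$ and all $|h|\le(1-\tau)h_s$,*

$$
\Delta\varepsilon=\frac{8}{\sqrt\pi}\,\omega^{3/2}e^{-A}\Big(\big|\cos\pi(\Lambda(h)-N)\big|+\epsilon'\Big),\qquad|\epsilon'|\le\epsilon, \tag{26}
$$

*where $\omega=N\sqrt{\alpha b\,(1-h^2/h_s^2)}$ and, with $\tanh\eta=h/h_s$,*

$$
A=2N\,\mathrm{artanh}\!\left(\sqrt{\frac b\alpha}\cosh\eta\right)-\frac{2h}{h_0}\,\mathrm{artanh}\!\left(\sqrt{\frac b{\alpha-b}}\sinh\eta\right). \tag{27}
$$

Equation (27) is the elementary integral $\int_0^\pi\omega\sin\phi\,d\phi/a$. It is the tunneling action of Garg's model [3] for a single spin $N$ with anisotropy constants $(J+k_\perp)/2$ and $k_\parallel/2$. It decreases with the field, and the field-independent action of Refs. [10,12,13] is its limit for $h\ll h_s$ and weak anisotropy. At zero field the prefactor in (26) exceeds that of Ref. [10] by $\sqrt{\pi\omega}$.

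In the present notation, the field-dependent phase of Ref. [10] is $h(1+s^2/\Omega_0^2)$. Equation (22) corrects it in three ways. First, the basic period, with units restored, is

$$
\Delta h=\frac1\gamma\sqrt{(J+k_\perp)(J+k_\perp-k_\parallel)} . \tag{28}
$$

Replacing it by $J/\gamma$, as in Refs. [10,12], misplaces the $n$th zero by about $n(k_\perp-k_\parallel/2)/J$ periods. Second, the contribution $s^2h/\Omega_0^2$ of the excess spin holds only for $h\ll\Omega_0$ and dies out at higher fields. Third, the term $-h/2\Omega$ establishes the half-period shift predicted in Refs. [11,12] and fixes its crossover. When $s^2\sim\Omega_0$ it is as large as the excess-spin term.

We have shown that the interference zeros of an AFM particle are exact degeneracies of its two-sublattice Hamiltonian, and that their number grows in proportion to the spin. The constant $\delta$ has not been evaluated. The proof does not cover comparable anisotropy constants or an excess spin of order $\Omega_0$. When $b>\delta N^{-3/4}$ it also leaves out the fraction $\tau$ of the field range next to saturation. Within its range, Eq. (22) gives the positions of the ground-state crossings directly from $J$, the two anisotropy constants and the sublattice spins.
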